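\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Dom}{\mathop{\mathrm{Dom}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\newcommand{\qed}{\hfill$\square$\medskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}{Assumption}

\begin{document}

\title{On a commutator proof of the pseudospectral bound for Kolmogorov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract}
We give a short proof of the resolvent estimate of Ibrahim, Maekawa, and Masmoudi for the two-dimensional Navier-Stokes equations linearized at the Kolmogorov flow. All three regimes of the spectral parameter are obtained at once, uniformly in the horizontal wave number and with no restriction on the viscosity $\nu$. The proof rests on one interpolation inequality for the inviscid operator, which we derive from a positive commutator. It uses no localization near critical points, no compactness argument, and no wave operator. The enhanced dissipation on the time scale $O(\nu^{-\frac12})$ follows.

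\section{Introduction}

At high Reynolds number a shear flow can damp its perturbations long before viscosity alone would do so. A standard test case for this effect is provided by the Navier-Stokes equations on $\T^2=(\R/2\pi\Z)^2$,
\begin{align*}
\partial_t U+(U\cdot\nabla)U+\nabla P=\nu\Delta U+(a\nu\sin y,0)\,,\qquad {\rm div}\, U=0\,,
\end{align*}
with viscosity $\nu>0$ and amplitude $a\in\R\setminus\{0\}$. They admit the steady solution $U^a=(a\sin y,0)$, known as the Kolmogorov flow. Its stability theory goes back to Meshalkin and Sinai \cite{MS} and Iudovich \cite{Iu}. The linearized vorticity equation at $U^a$ is
\begin{align}\label{eq.lin}
\partial_t\omega=\mathcal{L}^{\nu,a}\omega\,,\qquad \mathcal{L}^{\nu,a}=\nu\Delta-a\sin y\,\partial_x(I+\Delta^{-1})\,,
\end{align}
which we consider in the space $L^2_0(\T^2)$ of square integrable functions with zero mean in $x$.

For the closely related bar states, Beck and Wayne \cite{BW} proved decay on the time scale $\nu^{-\frac12}$ when the nonlocal term $\Delta^{-1}$ is dropped. Lin and Xu \cite{LX} kept this term and reached a time scale $o(\nu^{-1})$. The scale $\nu^{-\frac12}$ for the full operator has since been obtained in four ways. Ibrahim, Maekawa, and Masmoudi \cite{IMM} bound the resolvent, in the spirit of Gallagher, Gallay, and Nier \cite{GGN}. They prove coercive estimates for the inviscid operator in three ranges of the spectral parameter, by contradiction arguments and a blow-up at the degenerate critical points. Wei, Zhang, and Zhao \cite{WZZ} construct a wave operator. Li, Wei, and Zhang \cite{LWZ} cut the circle at the critical points and analyze the resulting Dirichlet problems. Wei and Zhang \cite{WZ} differentiate a time-weighted energy functional with four terms, following the hypocoercivity method of Villani \cite{Vi}. More recently, Chen, Jia, Wei, and Zhang \cite{CJWZ} proved resolvent estimates for nearby shear profiles on non-square tori in their work on nonlinear stability.

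The main theorem of \cite{IMM} says more than the decay rate, for it describes how the resolvent depends on the spectral parameter. Our purpose is to prove that theorem by a short direct computation. Put $\alpha=a/\nu$. On the Fourier mode $e^{ilx}$, $l\in\Z\setminus\{0\}$, the operator $\nu^{-1}\mathcal{L}^{\nu,a}$ acts in $L^2(\T)$ as
\begin{align*}
L_{\alpha,l}=A_l-i\alpha l\hat\Lambda_l\,,\qquad A_l=\partial_y^2-l^2\,,\qquad \hat\Lambda_l=M_{\sin y}(I+A_l^{-1})\,,
\end{align*}
with domain $W^{2,2}(\T)$. Here $M_g$ is multiplication by $g$. Let $Y_l=L^2(\T)$ if $|l|\geq2$, and let $Y_l$ be the subspace of functions with zero mean if $|l|=1$. We write $\Q_l$ for the orthogonal projection onto $Y_l$, and regard $\Q_lL_{\alpha,l}$ as an operator in $Y_l$.

\begin{thm}\label{thm.main}
There is an absolute constant $C$ with the following property. Let $\alpha\in\R\setminus\{0\}$, $l\in\Z\setminus\{0\}$, and $\lambda\in\R$, and set $\beta=\alpha l$ and $\mu=\lambda/\beta$. Then $i\lambda+\Q_lL_{\alpha,l}$ is invertible in $Y_l$, and
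\begin{align}\label{est.main}
\|(i\lambda+\Q_lL_{\alpha,l})^{-1}\|_{Y_l\to Y_l}\leq\frac{C}{|\beta|(|\mu|-1)_++|\beta|^{\frac12}+|\beta|^{\frac23}|1-\mu^2|^{\frac13}}\,.
\end{align}
In particular,
\begin{align}\label{est.three}
\|(i\lambda+\Q_lL_{\alpha,l})^{-1}\|_{Y_l\to Y_l}\leq C
\begin{cases}
|\beta|^{-1}(|\mu|-1)^{-1} & {\rm if}~~|\mu|>1+|\beta|^{-\frac12}\,,\\
|\beta|^{-\frac12} & {\rm if}~~1-|\beta|^{-\frac12}<|\mu|\leq1+|\beta|^{-\frac12}\,,\\
|\beta|^{-\frac23}(1-|\mu|)^{-\frac13} & {\rm if}~~|\mu|\leq1-|\beta|^{-\frac12}\,.
\end{cases}
\end{align}
\end{thm}

Estimate \eqref{est.three} is \cite[Theorem 1.3]{IMM}, where $|\alpha|$ is assumed to be large. We also recover the semigroup estimates of \cite[Section 3.3]{IMM}.

\begin{thm}\label{thm.semi}
There are absolute constants $C,c>0$ such that, for all $\alpha\in\R\setminus\{0\}$, $l\in\Z\setminus\{0\}$, $t\geq0$, and $f\in L^2(\T)$,
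\begin{align}\label{est.Q}
\|\Q_le^{tL_{\alpha,l}}f\|_{L^2}\leq\min\big\{\sqrt2\,e^{-l^2t},\,Ce^{-c|\alpha l|^{\frac12}t}\big\}\,\|\Q_lf\|_{L^2}\,.
\end{align}
The spectrum of $\Q_lL_{\alpha,l}$ lies in $\{\Re\zeta\leq-c|\alpha l|^{\frac12}\}$. If $|l|=1$, then in addition
\begin{align}\label{est.P}
\|(I-\Q_l)e^{tL_{\alpha,l}}f\|_{L^2}\leq e^{-t}\big(\|(I-\Q_l)f\|_{L^2}+C|\alpha|^{\frac16}\|\Q_lf\|_{L^2}\big)\,.
\end{align}
\end{thm}

In \cite{IMM} the coefficient of $\|\Q_lf\|_{L^2}$ in \eqref{est.P} is $C|\alpha|^{\frac13}\log|\alpha|\,e^{-t/2}$. The improved form is due to \cite[Theorem 1.1]{LWZ}, and we give a shorter proof of it. Replacing $t$ by $\nu t$ in \eqref{est.Q} and summing over $l$ yields the enhanced dissipation for \eqref{eq.lin}.

\begin{cor}\label{cor.main}
Let $\Q$ be the orthogonal projection in $L^2_0(\T^2)$ onto $\{\cos x,\sin x\}^\bot$. Then
\begin{align*}
\|\Q e^{t\mathcal{L}^{\nu,a}}\omega_0\|_{L^2}\leq Ce^{-c\sqrt{|a|\nu}\,t}\|\Q\omega_0\|_{L^2}\,,\qquad t\geq0\,,\quad\omega_0\in L^2_0(\T^2)\,.
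\end{align*}
\end{cor}

Let us describe the proof. After symmetrization, $\Q_l\hat\Lambda_l$ becomes a self-adjoint operator $S$, and $K=[\partial_y,S]$ plays the part of $\cos y$. With $H=-A_l$, we show that
\begin{align}\label{est.key.intro}
\|Ku\|^2+\|Hu\|^{-1}+|1-\mu^2|\leq C\|(S-\mu)u\|^2\,\|Hu\|\qquad{\rm if}~~\|u\|=1\,.
\end{align}
This inequality does not involve $\alpha$. The first term on the left controls the cross term in $\|Hu+i\beta(S-\mu)u\|^2$. The second term then gives the rate $|\beta|^{\frac12}$, and the third gives the rate $|\beta|^{\frac23}|1-\mu^2|^{\frac13}$.

\begin{rem}{\rm
The closest earlier argument is that of Wei and Zhang \cite{WZ}; see also its description and extension by Li and Zhao \cite[Sections 2 and 3.1]{LZ}. We take from it the use of the form $\|u\|^2-\|Su\|^2$ and its comparison with the commutator terms. Proposition \ref{prop.Kol} below is a version of this algebra, proved here in full. The operators $[H,S]$ and $I-S^2$ also appear in \cite{CJWZ}, in the study of the linearized Euler equation. Our contribution is the stationary inequality \eqref{est.key.intro} and the deduction of \eqref{est.main} from it. These replace the energy functional and its differential inequalities. They also give the first and third lines of \eqref{est.three}, which contain more information than a decay rate.

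The symmetrizing inner product is classical \cite{Iu,LX}, as is the tridiagonal Fourier representation \cite{MS}; see \cite{YWZ} for a recent use of both. The positive commutator method is that of Mourre \cite{Mo}. It was applied to monotone shear flows by Grenier, Nguyen, Rousset, and Soffer \cite{GNRS}, and related commutator equations for tridiagonal matrices were studied by Dombrowski \cite{Do}.
}\end{rem}

\begin{rem}{\rm
The proof uses the exact form of the profile $\sin y$. We do not treat the general framework or the Lamb-Oseen vortex discussed in \cite{IMM}, the time-dependent flow of \cite{WZZ,WZ}, or the perturbed profiles of \cite{CJWZ}.
}\end{rem}

Section \ref{sec.abs} derives \eqref{est.key.intro} and the resolvent bound from two assumptions on commutators. Section \ref{sec.Kol} checks these assumptions for the Kolmogorov flow and proves Theorems \ref{thm.main} and \ref{thm.semi}. No result from the works above is used in the proofs.

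\section{Abstract result}\label{sec.abs}

Let $X$ be a complex Hilbert space with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$, linear in the first argument.

\begin{assum}\label{as.1}
The operator $N$ is self-adjoint with compact resolvent, and $H=N^2+l^2$ with $l^2\geq1$. The operators $S$ and $K$ are bounded and self-adjoint, map $\Dom(N)$ into itself, and satisfy
\begin{align}\label{eq.rot}
i[N,S]=K\,,\qquad i[N,K]=-S\qquad{\rm on}~\Dom(N)\,.
\end{align}
\end{assum}

By \eqref{eq.rot}, $S$ also preserves $\Dom(H)$. On this space $i[H,S]$ coincides with the symmetric operator
\begin{align}\label{def.D}
D=NK+KN=2KN+iS\,,\qquad\Dom(D)=\Dom(N)\,.
\end{align}

\begin{assum}\label{as.2}
There is a constant $C_0$ such that, for all $u\in\Dom(N)$,
\begin{align}\label{est.as2}
\|Ku\|^2+\langle H^{-1}u,u\rangle\leq\|u\|^2-\|Su\|^2\leq C_0\,\langle i[D,S]u,u\rangle\,.
\end{align}
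\end{assum}

In particular $\|S\|\leq1$ and $\|K\|\leq1$. In this section $p\lesssim q$ means $p\leq Cq$ with $C$ depending only on $C_0$.

\begin{lem}\label{lem.key}
Suppose that Assumptions \ref{as.1} and \ref{as.2} hold. Let $\mu\in\R$ and $u\in\Dom(H)$ with $\|u\|=1$, and set $r=\|(S-\mu)u\|$ and $h=\|Hu\|$. Then
\begin{align}\label{est.key}
\|Ku\|^2+h^{-1}+|1-\mu^2|\lesssim r^2h\,.
\end{align}
\end{lem}

\noindent{\it Proof.} Note that $h\geq1$, $\|N^2u\|\leq h$, and $\|Nu\|^2\leq h$. If $|\mu|>2$, then $r\geq|\mu|/2$ and \eqref{est.key} is immediate. Let $|\mu|\leq2$ and set
\begin{align*}
\rho=1-\|Su\|^2+r\,.
\end{align*}
The Cauchy-Schwarz inequality gives $1\leq\langle H^{-1}u,u\rangle\langle Hu,u\rangle\leq h\langle H^{-1}u,u\rangle$. The triangle inequality gives $\big|\mu^2-\|Su\|^2\big|\leq(|\mu|+1)r\leq3r$. Together with the first inequality in \eqref{est.as2}, these show that
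\begin{align}\label{est.rho}
\|Ku\|^2+h^{-1}\leq\rho\,,\qquad|1-\mu^2|\leq3\rho\,.
\end{align}
It is therefore enough to prove $\rho\lesssim r^2h$.

We first bound $Du$. We have
\begin{align*}
K^2\leq I-S^2\leq1-\mu^2-2\mu(S-\mu)\,,\qquad(S-\mu)N=N(S-\mu)+iK\,.
\end{align*}
Testing the inequality with $Nu$ and inserting the identity, we obtain
\begin{align*}
\|KNu\|^2&\leq|1-\mu^2|\,\|Nu\|^2+4\,\big|\langle(S-\mu)u,N^2u\rangle+i\langle Ku,Nu\rangle\big|\\
&\leq3\rho h+4rh+4(\rho h)^{\frac12}\leq11\rho h\,,
\end{align*}
where we used \eqref{est.rho}, $r\leq\rho$, and $\rho h\geq1$. Hence $\|Du\|+1\lesssim(\rho h)^{\frac12}$ by \eqref{def.D}.

Since $D$ and $S-\mu$ are symmetric, $\langle i[D,S]u,u\rangle=\langle i[D,S-\mu]u,u\rangle\leq2r\|Du\|$. The second inequality in \eqref{est.as2} now gives
\begin{align*}
\rho\leq2C_0\,r\|Du\|+r\lesssim r(\rho h)^{\frac12}\,,
\end{align*}
that is, $\rho\lesssim r^2h$. \qed

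\begin{thm}\label{thm.abs}
Suppose that Assumptions \ref{as.1} and \ref{as.2} hold. Let $\beta\in\R\setminus\{0\}$ and $\mu\in\R$, and set $H_\beta=H+i\beta S$. Then $H_\beta-i\beta\mu$ is invertible, and for all $u\in\Dom(H)$,
\begin{align}\label{est.abs}
\big(|\beta|^{\frac12}+|\beta|^{\frac23}|1-\mu^2|^{\frac13}\big)\|u\|+|\beta|\,\|(S-\mu)u\|+\|Hu\|\lesssim\|(H_\beta-i\beta\mu)u\|\,.
\end{align}
\end{thm}

\noindent{\it Proof.} Let $\|u\|=1$, let $r$ and $h$ be as in Lemma \ref{lem.key}, and set
\begin{align*}
F=\|Hu+i\beta(S-\mu)u\|\,,\qquad G=(h^2+\beta^2r^2)^{\frac12}\,.
\end{align*}
We have $\|Nu\|^2\leq\langle Hu,u\rangle=\Re\langle(H_\beta-i\beta\mu)u,u\rangle\leq F$. Expanding the square gives
\begin{align*}
F^2=G^2+\beta\langle i[H,S]u,u\rangle=G^2+2\beta\Re\langle Ku,Nu\rangle\,.
\end{align*}
By Lemma \ref{lem.key}, $|\beta|\,\|Ku\|\lesssim|\beta|rh^{\frac12}\leq G^{\frac32}$. Thus $G^2\lesssim F^2+G^{\frac32}F^{\frac12}$, and Young's inequality yields $G\lesssim F$. This bounds the last two terms on the left of \eqref{est.abs}. Multiplying \eqref{est.key} by $\beta^2$, we find
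\begin{align*}
\beta^2h^{-1}+\beta^2|1-\mu^2|\lesssim\beta^2r^2h\lesssim F^3\,.
\end{align*}
Since $h\lesssim F$, this gives $|\beta|^{\frac12}\lesssim F$ and $|\beta|^{\frac23}|1-\mu^2|^{\frac13}\lesssim F$, which proves \eqref{est.abs}. Finally, $H_\beta$ is a bounded perturbation of $H$ and so has compact resolvent. As $H_\beta-i\beta\mu$ is injective by \eqref{est.abs}, it is invertible. \qed

\section{Application to the Kolmogorov flow}\label{sec.Kol}

From now on $\|\cdot\|$ is the norm of $L^2(\T)$, and the constants in $\lesssim$ are absolute. We write $e_n=(2\pi)^{-\frac12}e^{iny}$ and $u_n=\langle u,e_n\rangle$. Set
\begin{align*}
N=-i\partial_y\,,\qquad H=N^2+l^2=-A_l\,,\qquad B=I-H^{-1}\,.
\end{align*}
Then $He_n=k_ne_n$ and $Be_n=b_ne_n$, where $k_n=n^2+l^2$ and $b_n=1-k_n^{-1}$. We have $\frac12\leq B\leq1$ on $Y_l$ and $B=0$ on $Y_l^\bot$. Define
\begin{align*}
S=B^{\frac12}M_{\sin y}B^{\frac12}\,,\qquad K=B^{\frac12}M_{\cos y}B^{\frac12}\,.
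\end{align*}
These operators are self-adjoint and map into $Y_l$, and we consider them in $X=Y_l$. Since $\hat\Lambda_l=M_{\sin y}B$ and $B^{\frac12}\Q_l=B^{\frac12}$, we have
\begin{align}\label{eq.conj}
\Q_lL_{\alpha,l}=-B^{-\frac12}H_\beta B^{\frac12}\quad{\rm in}~Y_l\,,\qquad H_\beta=H+i\beta S\,,\quad\beta=\alpha l\,.
\end{align}

\subsection{Estimate for the resolvent}

\begin{prop}\label{prop.Kol}
The operators $N,H,S,K$ satisfy Assumptions \ref{as.1} and \ref{as.2} in $Y_l$, with $C_0$ independent of $l$.
\end{prop}

\noindent{\it Proof.} Assumption \ref{as.1} holds because $B$ commutes with $\partial_y$. The operators depend only on $l^2$, so we may take $l\geq1$.

The operator $U=K+iS$ is the weighted shift $Ue_n=(b_nb_{n+1})^{\frac12}e_{n+1}$. Taking the sum and the difference of $U^*U$ and $UU^*$, we get
\begin{align}\label{eq.diag}
2(K^2+S^2)e_n=b_n(b_{n+1}+b_{n-1})e_n\,,\qquad 2i[K,S]e_n=b_n(b_{n+1}-b_{n-1})e_n\,.
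\end{align}
Note that $\frac13k_n\leq k_{n\pm1}\leq3k_n$, and that $1-p\leq1-pq\leq(1-p)+(1-q)$ for $p,q\in[0,1]$. With $p=b_n$ and $q=\frac12(b_{n+1}+b_{n-1})$, the first identity in \eqref{eq.diag} gives
\begin{align}\label{est.two}
K^2+H^{-1}\leq I-S^2\leq K^2+4H^{-1}\,.
\end{align}
This contains the first inequality in \eqref{est.as2}. By \eqref{eq.rot} and the second identity in \eqref{eq.diag},
\begin{align*}
i[D,S]=2K^2+T\,,\qquad T=2iN[K,S]\,,\qquad Te_n=t_ne_n\,,\quad t_n=\frac{4n^2b_n}{k_{n-1}k_{n+1}}\geq0\,.
\end{align*}
In view of \eqref{est.two}, it remains to show that
\begin{align}\label{est.Hardy}
\sum_{n\in\Z}\frac{|u_n|^2}{k_n}\lesssim\|Ku\|^2+\sum_{n\in\Z}t_n|u_n|^2\,,\qquad u\in Y_l\,.
\end{align}

If $|n|\geq l$, then $n^2\geq\frac12k_n$ and $b_n\geq\frac12$, so $t_n\geq(9k_n)^{-1}$. This handles the modes $|n|\geq l$, and there are no others when $l=1$. For $l\geq2$ we compare the mode $n$ with the mode $n-2l$. Put $w=B^{\frac12}u$ and $z=-e^{2iy}$. Since $|1-z^l|\leq l|1-z|=2l|\cos y|$ and $B\geq\frac12$, Parseval's identity gives
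\begin{align*}
\sum_{n\in\Z}|w_n-(-1)^lw_{n-2l}|^2=\|(1-z^l)w\|^2\leq4l^2\|M_{\cos y}w\|^2\leq8l^2\|Ku\|^2\,.
\end{align*}
If $|n|<l$, then $m=n-2l$ satisfies $l<|m|<3l$, and so $k_m\leq10l^2$. Therefore
\begin{align*}
\sum_{|n|<l}\frac{|u_n|^2}{k_n}\leq\frac2{l^2}\sum_{|n|<l}|w_n|^2\leq32\|Ku\|^2+40\sum_{|m|\geq l}\frac{|u_m|^2}{k_m}\,.
\end{align*}
The last sum has already been estimated, and \eqref{est.Hardy} follows. \qed

\noindent{\it Proof of Theorem \ref{thm.main}.} By \eqref{eq.conj}, $i\lambda+\Q_lL_{\alpha,l}=-B^{-\frac12}(H_\beta-i\beta\mu)B^{\frac12}$, where $\|B^{\frac12}\|\leq1$ and $\|B^{-\frac12}\|\leq\sqrt2$ in $Y_l$. Theorem \ref{thm.abs} applies by Proposition \ref{prop.Kol}. Since $\|(S-\mu)u\|\geq(|\mu|-1)_+\|u\|$, it gives \eqref{est.main}. Each line of \eqref{est.three} follows by keeping one term of the denominator and using $1-\mu^2\geq1-|\mu|$ for $|\mu|\leq1$. \qed

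\subsection{Estimate for the semigroup}

\noindent{\it Proof of Theorem \ref{thm.semi}.} The projection $\Q_l$ commutes with $A_l$, and $\hat\Lambda_l$ vanishes on $Y_l^\bot$. Hence \eqref{eq.conj} implies
\begin{align}\label{eq.semi}
\Q_le^{tL_{\alpha,l}}f=B^{-\frac12}v(t)\,,\qquad v(t)=e^{-tH_\beta}g\,,\qquad g=B^{\frac12}\Q_lf\,.
\end{align}
By density we may assume that $f\in W^{2,2}(\T)$.

\medskip
\noindent{\bf Step 1: Proof of \eqref{est.Q}.} Since $\Re\langle H_\beta u,u\rangle=\langle Hu,u\rangle\geq l^2\|u\|^2$, the norm $\|v(t)\|$ is nonincreasing and at most $e^{-l^2t}\|g\|$. This is the first bound. For the second we use a simple form of the argument of Helffer and Sj\"ostrand \cite{HS} and Wei \cite{W}. By \eqref{est.abs} there is an absolute constant $c_0>0$ such that, with $\Psi=c_0|\beta|^{\frac12}$,
\begin{align*}
\|(i\tau+H_\beta)u\|\geq\Psi\|u\|\,,\qquad\tau\in\R\,,\quad u\in\Dom(H)\,.
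\end{align*}
Fix $t>0$, and let $\chi(s)=\sin(\pi s/t)$ on $[0,t]$ and $\chi=0$ elsewhere. Then $(\partial_s+H_\beta)(\chi v)=\chi'v$ on $\R$. Plancherel's theorem in $s$ and the monotonicity of $\|v(s)\|$ give
\begin{align*}
\frac t2\,\Psi^2\|v(t)\|^2\leq\Psi^2\int_0^t\chi^2\|v\|^2\dd s\leq\int_0^t(\chi')^2\|v\|^2\dd s\leq\frac{\pi^2}{2t}\|g\|^2\,.
\end{align*}
Thus $\|e^{-t_0H_\beta}\|\leq e^{-1}$ for $t_0=e\pi/\Psi$, and by iteration $\|e^{-tH_\beta}\|\leq e^{1-t/t_0}$ for all $t\geq0$. This proves \eqref{est.Q}, and with it the bound on the spectrum.

\medskip
\noindent{\bf Step 2: Proof of \eqref{est.P}.} Let $|l|=1$ and $m(t)=\langle e^{tL_{\alpha,l}}f,e_0\rangle$, so that $|m(t)|$ is the left-hand side of \eqref{est.P}. By \eqref{eq.semi}, $m'=-m-i\beta\langle M_{\sin y}B^{\frac12}v,e_0\rangle$. Integrating this equation, we obtain
\begin{align}\label{est.m}
e^t|m(t)|\leq|m(0)|+|\beta|\big(|u_1|+|u_{-1}|\big)\,,\qquad u=\int_0^te^sv(s)\dd s\,.
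\end{align}
On $Y_l$ we have $H\geq2$, so $\|v(s)\|\leq e^{-2s}\|g\|$ and $\|u\|\leq\|g\|$. It follows that $H_\beta u=u+g-e^tv(t)$ has norm at most $3\|g\|$. Then \eqref{est.abs} with $\mu=0$ gives
\begin{align*}
\|u\|\lesssim|\beta|^{-\frac23}\|g\|\,,\qquad\|Su\|\lesssim|\beta|^{-1}\|g\|\,.
\end{align*}
Define $J$ by $Je_n={\rm sgn}(n)e_n$. Because $b_0=0$, the shift $U$ does not couple positive and negative modes, so $J$ commutes with $S$ and $K$. By \eqref{eq.diag}, $2iJ[K,S]$ is diagonal with nonnegative entries $b_n|b_{n+1}-b_{n-1}|$, which equal $\frac25$ at $n=\pm1$. Hence
\begin{align*}
\tfrac25\big(|u_1|^2+|u_{-1}|^2\big)\leq\langle2iJ[K,S]u,u\rangle\leq4\|Su\|\,\|Ku\|\lesssim|\beta|^{-\frac53}\|g\|^2\,.
\end{align*}
Inserting this in \eqref{est.m}, and recalling that $|\beta|=|\alpha|$ and $\|g\|\leq\|\Q_lf\|$, we obtain \eqref{est.P}. \qed

\end{document}
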